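# A short proof of orbit equivalence rigidity for irreducible actions of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horbez, Huang and Ioana proved that stably orbit equivalent irreducible actions of one-ended, centerless right-angled Artin groups are conjugate. We give an elementary proof. It rests on one proposition about commuting subgroups, proved by averaging over geodesic segments in trees. The proof also classifies all free ergodic actions of right-angled Artin groups that are stably orbit equivalent to such an action.

## 1. Introduction

The *right-angled Artin group* (RAAG) of a finite simple graph has one generator for each vertex, and its relations say that adjacent vertices commute. A probability measure-preserving (pmp) action of a RAAG on a standard probability space is *irreducible* if, for some such presentation, every vertex acts ergodically.

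Let $G\curvearrowright(X,\mu)$ and $H\curvearrowright(Y,\nu)$ be free ergodic pmp actions.

- A *stable orbit equivalence* is a measure-scaling isomorphism between the orbit relations restricted to positive-measure sets $X_0\subseteq X$ and $Y_0\subseteq Y$. Its *compression constant* is $\nu(Y_0)/\mu(X_0)$.
- The actions are *stably $W^*$-equivalent* if $L^\infty(X)\rtimes G$ and $L^\infty(Y)\rtimes H$ have isomorphic amplifications.
- They are *conjugate* if there are isomorphisms $\alpha:G\to H$ and $f:X\to Y$ with $f(gx)=\alpha(g)f(x)$ almost everywhere.

**Theorem 1** (Horbez–Huang–Ioana [HHI]). *Let $G,H$ be one-ended RAAGs with trivial center, and let $G\curvearrowright X$ and $H\curvearrowright Y$ be free irreducible pmp actions. If they are stably orbit equivalent, or stably $W^*$-equivalent, then they are conjugate. Moreover, every stable orbit equivalence between them has compression constant $1$, and its cocycle is cohomologous to a group isomorphism.*

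### Previous work

The proof in [HHI] first characterizes maximal join subgroups, their centers, and commutation of these centers in terms of measured groupoids. This relies on results of Horbez and Huang [HH] about normalizers of amenable subgroupoids. The proof then splits into two cases. One uses Monod and Shalom's rigidity theorem for products [MS] and a nonvanishing theorem for bounded cohomology. The other compares two cocycles, each known up to a central error.

Escalier and Horbez [EH, §14.2] proved analogous results for a class of graph products, also by groupoid methods. I know of no other proof of Theorem 1.

### What is new

The proof below has no case distinction. It uses no bounded cohomology, boundary theory, amenable groupoids, or earlier orbit equivalence rigidity theorem. Apart from textbook facts, the orbit equivalence statement needs only uniqueness of roots in RAAGs and the description of a stable orbit equivalence by a coupling. The $W^*$ statement follows from it by Popa and Vaes's uniqueness of Cartan subalgebras, exactly as in [HHI]. I do not simplify that input.

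The plan is as follows. Restricted to a vertex of $G$, the cocycle has a *support*, which is a set of vertices of $H$. We apply Proposition 4 to the cocycle and then to the inverse cocycle, and find that a vertex of maximal degree and one of its neighbors have disjoint supports. This untwists the cocycle on that neighbor, and commutation untwists it on all of $G$.

A small addition removes the hypotheses on the second action.

**Theorem 2.** *Let $G\curvearrowright X$ be as in Theorem 1. Let $H$ be any RAAG and $H\curvearrowright Y$ any free ergodic pmp action. If the actions are stably orbit equivalent, or stably $W^*$-equivalent, then $H\curvearrowright Y$ is induced from $G\curvearrowright X$ along an isomorphism of $G$ onto a finite-index subgroup of $H$. If they are orbit equivalent, or $W^*$-equivalent, then they are conjugate.*

Conversely, every such induced action is stably orbit equivalent to $G\curvearrowright X$. To my knowledge Theorem 2 is new in this generality. One-sided statements for direct products appear in [MS]. The superrigidity theorem [HHI, Theorem 2] allows any countable group $H$, but requires its action to be mildly mixing.

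### Sources of the ideas

Supports come from [HH], and the propagation argument in Step 3 comes from [HHI]. Both are proved here from scratch. Lemma 3 is a standard convexity argument, in the spirit of [AS]. Proposition 4 is related to [HH, Lemma 3.10] and to the way ergodicity of a factor is used in [MS]. Its proof is inspired by Adams's work on trees [A] and Popa's spectral gap argument [P]. Related relative amenability arguments for graph product von Neumann algebras appear in [HI, §4].

## 2. Preliminaries

Groups are countable, maps are measurable, and identities hold almost everywhere.

### Right-angled Artin groups

Let $H$ be a RAAG with vertex set $W$. Write $\operatorname{lk}(w)$ for the set of neighbors of $w$, and put $\operatorname{st}(w)=\operatorname{lk}(w)\cup\{w\}$. For $S\subseteq W$, let $S^\perp$ be the set of vertices adjacent to every vertex of $S$. Thus $S\cap S^\perp=\emptyset$.

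Let $H_S=\langle S\rangle$, and let $r_S:H\to H_S$ be the retraction that kills the vertices outside $S$. Then $H_S$ is the RAAG of the subgraph spanned by $S$, and
$$r_Sr_T=r_{S\cap T},\qquad H_S\cap H_T=H_{S\cap T},\qquad H_{S\cup S^\perp}=H_S\times H_{S^\perp}.$$
Roots are unique in $H$: if $g^n=h^n$ with $n\geq1$, then $g=h$ [M, Lemma 6.3]. In particular, $H$ is torsion-free.

For $w\in W$, the presentation exhibits $H$ as an HNN extension of $H_{W\setminus\{w\}}$ over $H_{\operatorname{lk}(w)}$. Its Bass–Serre tree $\mathcal T_w$ has vertex set $H/H_{W\setminus\{w\}}$ and edge set $E_w=H/H_{\operatorname{lk}(w)}$. The action of $H$ preserves an orientation of the edges. We write $o$ for the base vertex and $d$ for the metric.

### Cocycles

Let $K\curvearrowright(X,\mu)$ be pmp. A *cocycle* is a map $c:K\times X\to H$ with $c(kk',x)=c(k,k'x)c(k',x)$. The cocycles *cohomologous* to $c$ are those of the form $\varphi(kx)c(k,x)\varphi(x)^{-1}$, with $\varphi:X\to H$. We denote this relation by $\sim$. If $k$ and $l$ commute, then
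$$c(l,kx)\,c(k,x)=c(k,lx)\,c(l,x).\tag{1}$$

A map $f$ from $X$ to an $H$-set is *equivariant* if $f(kx)=c(k,x)f(x)$. If there is an equivariant map $f:X\to H/P$, then $c$ is cohomologous to a $P$-valued cocycle: write $f(x)=\varphi(x)^{-1}P$.

**Support.** The cocycle $c$ is cohomologous to an $H_S$-valued cocycle if and only if $c\sim r_Sc$. If this holds for $S$ and for $T$, then
$$c\sim r_Sc\sim r_Sr_Tc=r_{S\cap T}\,c.$$
So there is a smallest such set, the *support* $\operatorname{supp}(c)\subseteq W$. It depends only on the cohomology class. It can only shrink when $c$ is restricted to a subgroup or to an invariant set of positive measure.

**Properness.** Call $c$ *proper* if the action $k(x,h)=(kx,c(k,x)h)$ admits a $K$-map $X\times H\to K$, where $K$ acts on itself by left translation. Properness passes to cohomologous cocycles and to invariant subsets. It passes to any subgroup $K_0$, by composing with a $K_0$-map $K\to K_0$. Moreover,
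$$\text{if $c$ is proper and }\operatorname{supp}(c)=\emptyset,\text{ then $K$ is finite.}\tag{2}$$
Indeed, the trivial cocycle is then proper. This gives a $K$-map $X\to K$, and hence an invariant probability measure on $K$.

### Couplings

We use the following standard dictionary [F, Lemma 3.2 and Theorem 3.3]. A stable orbit equivalence between free ergodic pmp actions $G\curvearrowright X$ and $H\curvearrowright Y$ yields a $\sigma$-finite measure space $(\Omega,m)$ with commuting free measure-preserving actions of $G$ and $H$. Each action has a fundamental domain of finite measure. Up to normalizing the measures, $G\curvearrowright\Omega/H$ and $H\curvearrowright\Omega/G$ are the given actions.

Identify $X$ with a fundamental domain for $H$, and $Y$ with one for $G$. The compression constant is $m(X)/m(Y)$. The given actions, now written with a dot, and the two cocycles of the stable orbit equivalence are determined by
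$$g\cdot x=c(g,x)\,gx\in X,\qquad h\cdot y=c'(h,y)\,hy\in Y,$$
where $c:G\times X\to H$ and $c':H\times Y\to G$.

Replacing $X$ by $\{\varphi(x)x:x\in X\}$ changes $c$ by the map $\varphi:X\to H$, and does not affect $c'$. So we may choose $c$ and $c'$ freely and independently within their cohomology classes.

The map $(x,h)\mapsto h^{-1}x$ identifies the $G$-space $X\times H$ with $\Omega=\bigsqcup_{g\in G}gY$. Hence $c$ is proper. By symmetry, so is $c'$.

## 3. Commuting subgroups

In this section $H$ is any RAAG, with vertex set $W$.

**Lemma 3.** *Let $K\curvearrowright X$ be an ergodic pmp action, let $c:K\times X\to H$ be a cocycle, and let $w\in\operatorname{supp}(c)$. Then there are $k_n\in K$ such that, in the tree $\mathcal T_w$, we have $d(o,c(k_n,x)o)\to\infty$ in measure.*

*Proof.* We must show that
$$\delta=\inf_{k\in K}\int_X e^{-d(o,c(k,x)o)}\,d\mu(x)$$
is zero. Suppose that $\delta>0$.

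The kernel $e^{-d}$ on a tree is positive definite [BHV, Appendix C]. So there is a real Hilbert space $\mathcal H$, densely spanned by unit vectors $\xi_p$ indexed by the vertices, with $\langle\xi_p,\xi_q\rangle=e^{-d(p,q)}$. Note that $\xi_p\to0$ weakly as $d(o,p)\to\infty$. The group $H$ acts orthogonally on $\mathcal H$ by $h\xi_p=\xi_{hp}$. The group $K$ then acts orthogonally on $L^2(X,\mathcal H)$ by $(k\eta)(kx)=c(k,x)\eta(x)$.

Let $\eta$ be the vector of least norm in the closed convex hull of the $K$-orbit of the constant function $\xi_o$. It is $K$-invariant, and $\int\langle\eta(x),\xi_o\rangle\,d\mu\geq\delta$. The sets
$$Z(x)=\{p:\langle\eta(x),\xi_p\rangle\geq\delta\}$$
are bounded and satisfy $Z(kx)=c(k,x)Z(x)$. They contain $o$ with positive probability, so by ergodicity they are almost surely nonempty.

The circumcenter of $Z(x)$ is a vertex or the midpoint of an edge. In the second case, replace it by the initial vertex of that edge. This gives an equivariant map $X\to H/H_{W\setminus\{w\}}$, contradicting $w\in\operatorname{supp}(c)$. ∎

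**Proposition 4.** *Let $K\times L\curvearrowright X$ be a pmp action with $K$ ergodic, and let $c$ be a proper cocycle for it with values in $H$. Put $S=\operatorname{supp}(c|_K)$, and suppose that $c|_K$ takes values in $H_S$. Then there is a homomorphism $\rho:L\to H_{S^\perp}$ with amenable kernel such that*
$$c(kl,x)\in H_S\,\rho(l)\qquad(k\in K,\ l\in L).$$

*Proof.* **(a) The cocycle takes values in $H_S\times H_{S^\perp}$.** Let $l\in L$ and $w\notin S\cup S^\perp$. The group $H_S$ fixes $o\in\mathcal T_w$. By (1), the map $f(x)=c(l,x)^{-1}o$ is therefore equivariant for $c|_K$. So the set $\{f\neq o\}$ is $K$-invariant, hence null or conull.

If it were conull, the first edge of $[o,f(x)]$ would give an equivariant map $X\to H/H_{\operatorname{lk}(w)}$ for $c|_K$. Then $S\subseteq\operatorname{lk}(w)$, contradicting $w\notin S^\perp$. Hence $c(l,x)\in H_{W\setminus\{w\}}$. Intersecting over all such $w$ proves (a).

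**(b) The homomorphism.** Applying $r_{S^\perp}$ to (1) shows that $r_{S^\perp}c(l,\cdot)$ is $K$-invariant. It is therefore a constant $\rho(l)$. By the cocycle identity, $\rho$ is a homomorphism and $c(kl,x)\in H_S\,\rho(l)$.

**(c) The kernel $N$ of $\rho$ is amenable.** Fix $w\in S$, and take $k_n\in K$ from Lemma 3. Put $p_n(x)=c(k_n,x)^{-1}o$, and let $I_n(x)\subseteq E_w$ be the set of edges of $[o,p_n(x)]$. Then $|I_n|\to\infty$ in measure.

Fix $l\in L$ and put $D(x)=d(o,c(l,x)o)$. By (1),
$$c(l,x)\,p_n(x)=c(k_n,lx)^{-1}c(l,k_nx)\,o,$$
and this vertex is at distance $D(k_nx)$ from $p_n(lx)$. So the segments $c(l,x)I_n(x)$ and $I_n(lx)$ start at distance $D(x)$ from each other and end at distance $D(k_nx)$ from each other. In a tree, this gives
$$|c(l,x)I_n(x)\,\triangle\,I_n(lx)|\leq D(x)+D(k_nx).$$
The function $D\circ k_n$ has the same distribution as $D$. Hence the right side, divided by $|I_n(x)|$, tends to $0$ in measure.

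Let $\lambda_n^w(x)$ be the uniform probability measure on $I_n(x)$, or a fixed point mass if $I_n(x)$ is empty. The uniform measures on nonempty finite sets $I,J$ are at $\ell^1$-distance at most $2|I\triangle J|/|I|$. By bounded convergence,
$$\int_X\|c(l,x)\lambda_n^w(x)-\lambda_n^w(lx)\|_1\,d\mu(x)\longrightarrow0\qquad(l\in L).\tag{3}$$
Carry out this construction for each $w\in S$. By the triangle inequality, the product measures $\bigotimes_{w\in S}\lambda_n^w(x)$ on $E=\prod_{w\in S}E_w$ also satisfy (3).

The group $H_S$ acts freely on $E$. Indeed, suppose $h\in H_S$ fixes a point. For each $w\in S$, it is conjugate into $H_{\operatorname{lk}(w)}$, and so is conjugate to $r_{\operatorname{lk}(w)}(h)$. Applying these retractions in turn shows that $h$ is conjugate to $r_{S^\perp}(h)=1$.

There is thus an $H_S$-map $E\to H_S\subseteq H$. Push the product measures forward to probability measures $\lambda_n(x)$ on $H$. Since $c|_N$ takes values in $H_S$, they satisfy (3) for $l\in N$. This says that the probability measures $\int\delta_x\otimes\lambda_n(x)\,d\mu(x)$ on $X\times H$ are asymptotically $N$-invariant in norm.

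By properness, there is an $N$-map $X\times H\to N$. Pushing forward once more gives asymptotically invariant probability measures on $N$. This is Reiter's condition, so $N$ is amenable. ∎

## 4. Proof of Theorem 1

Fix presentations of $G$ and $H$ in which every vertex acts ergodically. Given a stable orbit equivalence, take $\Omega,c,c'$ as in Section 2.

### Step 1. Going to $H$ and back

**Lemma 5.** *Let $s$ be a vertex of $G$. Put $S=\operatorname{supp}(c|_{\langle s\rangle})$ and $A=\operatorname{supp}(c'|_{H_S})$. If $v\in\operatorname{lk}(s)\setminus A^\perp$, then $\operatorname{st}(s)\subseteq\operatorname{st}(v)$.*

*Proof.* By (2), $S$ is nonempty, so $H_S$ is ergodic on $Y$. Choose the fundamental domains so that $c|_{\langle s\rangle}$ takes values in $H_S$ and $c'|_{H_S}$ takes values in $G_A$. Apply Proposition 4 to $\langle s\rangle\times G_{\operatorname{lk}(s)}\curvearrowright X$ and to $H_S\times H_{S^\perp}\curvearrowright Y$. We get homomorphisms
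$$G_{\operatorname{lk}(s)}\xrightarrow{\ \rho\ }H_{S^\perp}\xrightarrow{\ \rho'\ }G_{A^\perp}$$
with amenable kernels. The kernel of $\rho'\rho$ is an extension of amenable groups, so it is amenable.

Choose $a\in G$ such that $U=X\cap a^{-1}Y$ has positive measure. By Poincaré recurrence, there are $n\geq1$ and a positive-measure set of $x\in U$ with $v^n\cdot x\in U$. For such $x$, put $y=ax\in Y$ and $h=c(v^n,x)\in H_S\,\rho(v^n)$. Then
$$(av^na^{-1})\,hy=a\,hv^nx=a(v^n\cdot x)\in Y.$$
By the definition of $c'$, this means that
$$av^na^{-1}=c'(h,y)\in G_A\,\rho'\rho(v^n).$$
The retraction $r_{A^\perp}$ kills both $v$ and $G_A$. Applying it gives $\rho'\rho(v^n)=1$.

Suppose there were a vertex $u\in\operatorname{lk}(s)\setminus\operatorname{st}(v)$. Then $\ker(\rho'\rho)$ would contain $v^n$ and $uv^nu^{-1}$. These are noncommuting elements of the free group $\langle u,v\rangle$, which contradicts amenability. Hence $\operatorname{lk}(s)\subseteq\operatorname{st}(v)$. Also $s\in\operatorname{st}(v)$, since $v\in\operatorname{lk}(s)$. ∎

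### Step 2. Two adjacent vertices with disjoint supports

Let $s$ be a vertex of $G$ of maximal degree. Since $G$ has trivial center, $\operatorname{st}(s)$ is not the whole graph. Since $G$ is one-ended, the graph is connected. So some $t\in\operatorname{lk}(s)$ has a neighbor outside $\operatorname{st}(s)$. By maximality of the degree of $s$,
$$\text{no star contains }\operatorname{st}(s)\cup\operatorname{st}(t).\tag{4}$$

Let $S,A$ be the sets attached to $s$ in Lemma 5, and let $T,B$ be those attached to $t$. By (4), neither of $\operatorname{st}(s),\operatorname{st}(t)$ contains the other. Lemma 5 therefore gives $t\in A^\perp$ and $s\in B^\perp$.

Suppose $v\in A\cap B$. Then $v\in\operatorname{lk}(s)$, because $s\in B^\perp$. Also $v\notin A^\perp$, because $v\in A$. So $\operatorname{st}(s)\subseteq\operatorname{st}(v)$ by Lemma 5. Symmetrically, $\operatorname{st}(t)\subseteq\operatorname{st}(v)$. This contradicts (4), and so $A\cap B=\emptyset$.

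The restriction of $c'$ to $H_{S\cap T}$ has support contained in $A\cap B=\emptyset$. By (2), $H_{S\cap T}$ is finite. Hence
$$S\cap T=\emptyset.$$

### Step 3. Untwisting the cocycle

Choose $c$ so that $c|_{\langle s\rangle}$ takes values in $H_S$. Proposition 4 gives $c(t,x)\in H_S\,\rho(t)$. Since $r_T$ kills $H_S$, the function $r_Tc(t,\cdot)$ is constant. By the definition of $T$, we have $c|_{\langle t\rangle}\sim r_Tc|_{\langle t\rangle}$. So, after changing $c$ within its cohomology class, $c(t,\cdot)$ is constant.

Now let $u,v$ be adjacent vertices such that $c(u,\cdot)$ is a constant $h$. By (1),
$$c(v,u\cdot x)=h\,c(v,x)\,h^{-1}.$$
The distribution of $c(v,\cdot)$ is thus a probability measure on $H$ that is invariant under conjugation by $h$. Each atom has a finite orbit, so it commutes with a positive power of $h$. By uniqueness of roots, it commutes with $h$. Hence $c(v,\cdot)$ is $u$-invariant, and therefore constant.

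By connectedness, $c(v,\cdot)$ is constant for every vertex $v$. So $c(g,x)=\alpha(g)$ for a homomorphism $\alpha:G\to H$.

### Step 4. Conjugacy

By (2), $\ker\alpha$ is finite, hence trivial. We now have $\Omega=X\times H$, where $G$ acts by $g(x,h)=(g\cdot x,\alpha(g)h)$ and $H$ acts by right translation. Thus $H\curvearrowright\Omega/G$ is the action induced from $G\curvearrowright X$ along $\alpha$. If $R$ is a set of representatives for $\alpha(G)\backslash H$, then $X\times R$ is a fundamental domain for $G$. Therefore
$$[H:\alpha(G)]=m(Y)/m(X).\tag{5}$$

The hypotheses of Theorem 1 are symmetric, so $m(X)/m(Y)$ is also a positive integer. Hence the compression constant is $1$ and $\alpha$ is an isomorphism. Then $X$ is also a fundamental domain for $G$. The isomorphism $X\to\Omega/G$, $x\mapsto Gx$, sends $g\cdot x=\alpha(g)gx$ to $\alpha(g)Gx$. It is the required conjugacy.

### Step 5. The $W^*$ statement

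If $G$ is a nontrivial RAAG with trivial center and $G\curvearrowright X$ is free, ergodic and pmp, then $L^\infty(X)$ is the unique Cartan subalgebra of $L^\infty(X)\rtimes G$ up to unitary conjugacy. This is [PV, Theorem 1.2] combined with [OP, Theorem 2.3(5)]. It is also a special case of [CKE, Theorem 1.3].

Suppose $L^\infty(X)\rtimes G\cong(L^\infty(Y)\rtimes H)^r$ for some $r>0$. The right side has a Cartan subalgebra whose equivalence relation is the $r$-amplification of the orbit relation of $H$. By uniqueness, the isomorphism can be chosen to carry $L^\infty(X)$ onto it. Isomorphic Cartan inclusions have isomorphic equivalence relations [FM]. So the actions are stably orbit equivalent, and they are orbit equivalent if $r=1$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Step 5 again reduces the problem to a stable orbit equivalence. Choose $s,t,S,T$ as in Step 2. It suffices to show that $S\cap T=\emptyset$. Indeed, Step 3 and Step 4 up to (5) use nothing else about $H\curvearrowright Y$, and an orbit equivalence has $m(X)=m(Y)$.

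The groups $H_S$ and $H_T$ need no longer be ergodic, so we pass to suitable ergodic components.

**Two overlapping fundamental domains.** Choose $X$ so that $c(s,\cdot)$ takes values in $H_S$. By Proposition 4, $c(t,\cdot)$ takes values in $H_{S\cup S^\perp}$. Take $\varphi:X\to H$ with
$$\varphi(t\cdot x)\,c(t,x)\,\varphi(x)^{-1}\in H_T.$$
Applying $r_{S\cup S^\perp}$, we may assume that $\varphi$ takes values in $H_{S\cup S^\perp}$. Let $b$ be a value that $\varphi$ takes with positive probability, and put
$$X_s=bX,\qquad X_t=\{\varphi(x)x:x\in X\}.$$
These fundamental domains meet in positive measure. The cocycle of $X_s$ is $H_S$-valued on $\langle s\rangle$, because $b$ normalizes $H_S$. The cocycle of $X_t$ is $H_T$-valued on $\langle t\rangle$.

**Ergodic components.** Let $Y_s$ and $Y_t$ be the images of $H_SX_s$ and $H_TX_t$ in $\Omega/G\cong Y$. Then $Y_s\cap Y_t$ has positive measure and is $H_{S\cap T}$-invariant.

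The group $H_S$ is ergodic on $Y_s$. Indeed, a $(G\times H_S)$-invariant function on $GH_SX_s$ restricts to a function on $X_s$ that is invariant under $x\mapsto s\cdot x$. It is therefore constant.

The translates of $Y_s$ under $H_{S^\perp}$ are also $H_S$-invariant and ergodic, so they are pairwise equal or disjoint. They all have the same positive measure. Hence the stabilizer $L\leq H_{S^\perp}$ of $Y_s$ has finite index. The corresponding statements hold for $Y_t$.

**Lemma 5 still holds.** Redefine $A$ as the support of $c'$ restricted to $H_S\curvearrowright Y_s$, and choose $Y$ so that this restriction is $G_A$-valued. Use $X_s$ to define $\rho$. Proposition 4, applied to $H_S\times L\curvearrowright Y_s$, gives $\rho':L\to G_{A^\perp}$.

The composite $\rho'\rho$ has amenable kernel and is defined on the finite-index subgroup $\rho^{-1}(L)$ of $G_{\operatorname{lk}(s)}$. Choose $q\geq1$ such that this subgroup contains $u^q$ for every $u\in\operatorname{lk}(s)$. The last two paragraphs of the proof of Lemma 5 now apply with $X=X_s$, and with the group elements $u,v$ replaced by $u^q,v^q$. The point $y=ax$ used there lies in $Y_s$, since it is in the $G$-orbit of $x\in X_s$.

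The same argument applies to $t$, with $B$ the support of $c'$ restricted to $H_T\curvearrowright Y_t$.

**Conclusion.** As in Step 2, Lemma 5 and (4) give $A\cap B=\emptyset$. So the restriction of $c'$ to $H_{S\cap T}\curvearrowright Y_s\cap Y_t$ is proper and has empty support. By (2), $S\cap T=\emptyset$. ∎
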